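\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathcal{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\bS{\mathbb{S}}
\newcommand\CC{\mathrm{C}}
\newcommand\HH{\mathrm{H}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\HHom{\underline{\mathrm{Hom}}}
\newcommand\mc{\mathrm{MC}}
\newcommand\Def{\mathfrak{Def}}
\newcommand\id{\mathrm{id}}
\newcommand\m{\mathfrak{m}}
\newcommand\pd{\partial}

\begin{document}

\begin{abstract}
We give a short proof of Pridham's theorem that the deformation complex of a bialgebraic object in a simplicial category recovers the classifying space of its deformations. Every Maurer--Cartan simplex is gauge equivalent to a constant one, so the comparison reduces to the orbit--stabiliser theorem. The argument works in any characteristic, and needs smoothness only in degree $0$ and constancy of cohomology only in degree $1$.
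\end{abstract}

\title{Derived deformation complexes via gauge orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Deformations of a chain complex or an algebraic stack have higher automorphisms, so they form a simplicial groupoid. In \cite{higher}, Pridham attaches a pre-derived deformation complex (pre-DDC) $E$ to an object $D$ of a simplicial category $\cD$ of bialgebras. The main theorem there (\cite{higher} Theorem 3.13) says that if $E$ is levelwise smooth, with $\HH^i(E)$ simplicially constant for all $i>0$, then the homotopy quotient $\pi^0\Def(E)$ of the Maurer--Cartan space by the gauge group is a classifying space for deformations of $D$.

The proof in \cite{higher} needs both functors to send small extensions to fibrations. It computes all their homotopy groups over the dual numbers, and then compares long exact sequences by adapting the obstruction theory of \cite{ddt1}. We replace these steps with one observation: the Maurer--Cartan space is the disjoint union of the gauge orbits of its vertices. The homotopy quotient of an orbit is the classifying space of the stabiliser, and the stabilisers are the automorphism groups of the deformations.

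The closest earlier argument known to us is \cite{hinich} Proposition 3.2.1, for nilpotent dg Lie algebras in characteristic $0$. Hinich also makes Maurer--Cartan simplices constant by a gauge transformation, an idea going back to \cite{SS}. He works with polynomial differential forms and a contractible gauge group, neither of which is available here. The induction which we use instead is of the kind familiar from \cite{GM}. Under the original hypotheses, its conclusion could also be drawn from the criterion in \cite{paper1} \S 2.1 for a map of deformation functors to be \'etale, but retracting onto a vertex lets us dispense with obstruction spaces.

Section \ref{one} recalls the only results which we quote, namely Schlessinger's action of the tangent space and three standard properties of $W$ and $\bar W$. The comparison is proved for an arbitrary pre-DDC in Section \ref{ddcsn}. In Section \ref{constrsn}, we construct $E$ and deduce the theorem (Theorem \ref{main}). The formal lemmas of \S \ref{bialgsn} are due to Beck, Van Osdol and Pridham (\cite{beck}, \cite{osdol}, \cite{paper2}; see also \cite{monad} \S 2). They are quoted in \cite{higher}, and we prove them to keep the account self-contained. The applications in \cite{higher} \S\S 4--5 are not revisited.

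One hypothesis is implicit in \cite{higher}: deforming $D$ must not deform its underlying object in the base category. The proof there uses this when it identifies the groupoid of Maurer--Cartan elements with the category of all deformations. We call it (T), and prove a statement which holds without (T) and gives the original conclusion with it. Section \ref{egsn} shows that (T) follows from the usual assumption on the base category, and that the original conclusion can fail without it.

\tableofcontents

\section{Deformation functors}\label{one}

Let $\Lambda$ be a complete local Noetherian ring with residue field $k$. Write $\C_{\Lambda}$ for the category of local Artinian $\Lambda$-algebras with residue field $k$, and $\bS$ for the category of simplicial sets.

\subsection{Functors on Artinian rings}

\begin{definition}
A surjection $A\to A'$ in $\C_{\Lambda}$ is a small extension if $\m_A$ annihilates its kernel. A functor $F:\C_{\Lambda}\to\mathrm{Set}$ is \emph{smooth} if it preserves surjections, and \emph{homogeneous} if
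\[
F(A\times_{A'}A'')\to F(A)\times_{F(A')}F(A'')
\]
is bijective whenever $A\to A'$ is a small extension.
\end{definition}

Let $F$ be homogeneous, with $F(k)$ a point. By \cite{Sch} Lemma 2.10 and (2.17), the tangent space $F(k[\epsilon])$ is a $k$-vector space, on which natural transformations act linearly. Moreover, if $0\ne t\in\m_A$ and $t\m_A=0$, then the isomorphism $A\times_kk[\epsilon]\cong A\times_{A/t}A$ gives an action
\[
F(A)\times F(k[\epsilon])\to F(A),\qquad (x,u)\mapsto x+tu,
\]
which is simply transitive on each non-empty fibre of $F(A)\to F(A/t)$. This action is natural in $F$ and compatible with products. Every $A\neq k$ contains such an element, and $t$ will always denote one.

\begin{lemma}[cf.\ \cite{paper1} \S 2.1]\label{group}
If $M$ is a smooth homogeneous functor from $\C_{\Lambda}$ to monoids, with $M(k)=\{1\}$, then each $M(A)$ is a group.
\end{lemma}
\begin{proof}
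Take $g\in M(A)$. By induction on the length of $A$, its image in $M(A/t)$ has an inverse, which lifts to some $h\in M(A)$. Then $gh=1+tu$ for some $u$, so $gh(1-tu)=1$. Thus every element has a right inverse.
\end{proof}

\subsection{Quotient spaces}

Simplicial categories and groupoids will always have constant classes of objects, and size is handled by enlarging the universe. For a simplicial category $\C$, we write $\C_m$ for the category whose morphisms are the $m$-simplices. A functor $\C\to\C'$ is an \emph{equivalence} if each $\C_m\to\C'_m$ is so.

\begin{definition}
For a simplicial group $\Gamma$ acting on the right of $X\in\bS$, the homotopy quotient is $[X/\Gamma]:=X\times^{\Gamma}W\Gamma$, where $W\Gamma\to\bar W\Gamma=\Gamma\backslash W\Gamma$ is the universal bundle. Thus
\[
[X/\Gamma]_n=X_n\times\Gamma_{n-1}\times\dots\times\Gamma_0 .
\]
For a simplicial groupoid $\cG$, the $n$-simplices of the classifying space $\bar W\cG$ are the strings
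\[
x_n\xleftarrow{g_{n-1}}x_{n-1}\leftarrow\cdots\xleftarrow{g_0}x_0,\qquad g_j\in\cG_j,
\]
with operations given by the same formulae as for groups.
\end{definition}

We use the following facts from \cite{sht} \S\S V.2--V.4 and V.7.
\begin{enumerate}
\item[(W1)] $W\Gamma$ is contractible, and $\Gamma$ acts freely on it.
\item[(W2)] An equivariant weak equivalence between simplicial sets with free $\Gamma$-actions induces a weak equivalence on quotients.
\item[(W3)] $\bar W$ sends equivalences of simplicial groupoids to weak equivalences.
\end{enumerate}

\begin{definition}
Call a simplex of $X$ \emph{constant} if it is an iterated degeneracy of a vertex, and identify it with that vertex. Let $\cG(X,\Gamma)$ be the simplicial groupoid with objects $X_0$ and
\[
\HHom(y,x)_m=\{g\in\Gamma_m\,:\,x\cdot g=y\}.
\]
Sending a string to $(x_n,g_{n-1},\dots,g_0)$ defines a natural map $\bar W\cG(X,\Gamma)\to[X/\Gamma]$.
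\end{definition}

\begin{lemma}\label{orbit}
If every $\Gamma_m$-orbit in $X_m$ contains a constant simplex, for all $m$, then $\bar W\cG(X,\Gamma)\to[X/\Gamma]$ is a weak equivalence.
\end{lemma}
\begin{proof}
The simplicial subsets $x\Gamma$, for $x\in X_0$, cover $X$. If two of them meet, then they share a vertex and so coincide. Both sides preserve disjoint unions, so we may assume that $X=x\Gamma\cong\Gamma_x\backslash\Gamma$, where $\Gamma_x$ is the simplicial stabiliser. Consider
\[
\Gamma_x\backslash W\Gamma_x=\bar W\Gamma_x\longrightarrow\bar W\cG(X,\Gamma)\longrightarrow[X/\Gamma]=\Gamma_x\backslash W\Gamma .
\]
The first map is a weak equivalence by (W3), since every object is isomorphic to $x$. The composite is a weak equivalence by (W1) and (W2).
\end{proof}

\section{Derived deformation complexes}\label{ddcsn}

\subsection{Definitions}

The definitions here are those of \cite{paper2} and \cite{higher} \S 2.

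\begin{definition}\label{sdc}
A \emph{pre-SDC} is a sequence of homogeneous functors $E^n:\C_{\Lambda}\to\mathrm{Set}$ ($n\ge0$), with each $E^n(k)$ a point, carrying the following structure.
\begin{enumerate}
\item Maps $\pd^i:E^n\to E^{n+1}$ for $1\le i\le n$, and $\sigma^i:E^n\to E^{n-1}$ for $0\le i<n$, obeying the cosimplicial identities.
\item An associative product $*:E^p\times E^q\to E^{p+q}$ with unit $1\in E^0$, such that for $e\in E^p$,
\begin{align*}
(\pd^ie)*f&=\pd^i(e*f), & e*(\pd^if)&=\pd^{p+i}(e*f),\\
(\sigma^ie)*f&=\sigma^i(e*f), & e*(\sigma^if)&=\sigma^{p+i}(e*f).
\end{align*}
\end{enumerate}
A \emph{pre-DDC} is a simplicial object $m\mapsto E_m$ in pre-SDCs. It is \emph{levelwise smooth} if every $E^n_m$ is smooth.
\end{definition}

\begin{definition}
For a pre-SDC $E$, set $\CC^n:=E^n(k[\epsilon])$, and let $o$ be the zero vector of $\CC^1$. The extra operations $\pd^0u=o*u$ and $\pd^{n+1}u=u*o$ make $\CC^{\bullet}$ a cosimplicial vector space, whose cohomology is denoted $\HH^*(E)$. We only need the first two differentials:
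\[
du=o*u-u*o\quad(u\in\CC^0),\qquad dv=o*v-\pd^1v+v*o\quad(v\in\CC^1).
\]
For a pre-DDC $E$, each $\HH^i(E)$ is a simplicial vector space. Condition (Q2) says that it is constant for all $i>0$.
\end{definition}

\begin{definition}
For a pre-SDC $E$ and $A\in\C_{\Lambda}$, the set $\mc_E(A)$ consists of those $\omega\in E^1(A)$ with
\begin{equation}\label{mc}
\sigma^0\omega=1,\qquad \pd^1\omega=\omega*\omega .
\end{equation}
If $E^0$ is smooth, then $E^0(A)$ is a group by Lemma \ref{group}, and it acts on $\mc_E(A)$ by the gauge action $\omega\cdot g:=g^{-1}*\omega*g$.

For a pre-DDC $E$ with each $E^0_m$ smooth, we thus have a simplicial group $E^0(A)$ acting on a simplicial set $\mc_E(A)$. Set
\[
\pi^0\Def(E)(A):=[\mc_E(A)/E^0(A)],\qquad \cG_E(A):=\cG(\mc_E(A),E^0(A)).
\]
\end{definition}

In \cite{higher}, $\Def(E)$ is defined on simplicial Artinian rings, using families $\omega_n\in E^{n+1}(A^{I^n})$ with $I=\Delta^1$, and $\pi^0$ denotes restriction to $\C_{\Lambda}$. This agrees with the definition above. Indeed, $A^{I^n}=A$ for $A\in\C_{\Lambda}$, so the equations on such a family force $\omega_n=\omega_0^{*(n+1)}$, and then reduce to \eqref{mc} by Definition \ref{sdc}(2).

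\subsection{Comparison with the gauge groupoid}

\begin{lemma}\label{linear}
Let $E$ be a pre-SDC with $E^0$ smooth, and take $\omega\in\mc_E(A)$.
\begin{enumerate}
\item If $\omega+tv\in\mc_E(A)$, then $dv=0$.
\item For $u\in\CC^0$, we have $\omega\cdot(1+tu)=\omega+t\,du$.
\end{enumerate}
\end{lemma}
\begin{proof}
The product induces linear maps $\CC^p\oplus\CC^q\to\CC^{p+q}$. Hence
\[
(\omega+tv)*(\omega+tv)=\omega*\omega+t(v*o+o*v),\qquad \pd^1(\omega+tv)=\pd^1\omega+t\,\pd^1v,
\]
which gives (1). For (2),
\[
(1+tu)*(\omega+t\,du)=\omega+t(u*o+du)=\omega+t(o*u)=\omega*(1+tu).\qedhere
\]
\end{proof}

\begin{proposition}\label{key}
Let $E$ be a pre-DDC with each $E^0_m$ smooth and $\HH^1(E)$ constant. Then for all $A\in\C_{\Lambda}$, every simplex of $\mc_E(A)$ is gauge equivalent to a constant one. Consequently the natural map
\[
\bar W\cG_E(A)\to\pi^0\Def(E)(A)
\]
is a weak equivalence.
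\end{proposition}
\begin{proof}
Let $r:E_m\to E_0\to E_m$ be a vertex map followed by the degeneracy. This is an idempotent morphism of pre-SDCs, whose image consists of the constant simplices. It acts as the identity on $\HH^1(E_m)$, because $\HH^1(E)$ is constant.

Take $\omega\in\mc_{E_m}(A)$. We use induction on the length of $A$, the case $A=k$ being trivial. Some element of $E^0_m(A/t)$ makes the image of $\omega$ constant. Acting by a lift of it to $E^0_m(A)$, we may assume that $\omega$ is constant modulo $t$. Thus
\[
r\omega=\omega+tv
\]
for some $v$, and $dv=0$ by Lemma \ref{linear}(1). Applying $r$ gives $r\omega=r\omega+t\,r(v)$, so $r(v)=0$. Hence $[v]=[r(v)]=0$ in $\HH^1(E_m)$, say $v=du$. By Lemma \ref{linear}(2),
\[
\omega\cdot(1+tu)=\omega+tv=r\omega,
\]
which is constant. The last statement now follows from Lemma \ref{orbit}.
\end{proof}

\section{Constructing DDCs}\label{constrsn}

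It remains to construct $E$ and to recognise $\cG_E$ as a groupoid of deformations. This involves no homotopy theory.

\subsection{Bialgebras}\label{bialgsn}

All functors, natural transformations and adjunctions between simplicial categories are simplicial. Components of natural transformations, structure maps of algebras and coalgebras, and isomorphisms of objects are vertices, regarded in each level by degeneracy.

Take a square of simplicial categories
\begin{equation}\label{square}
\begin{CD}
\cD @>U>> \cE\\
@VVVV @VVVV\\
\cA @>U>> \cB
\end{CD}
\end{equation}
with adjunctions $F\dashv U$ (unit $\eta$, co-unit $\varepsilon$) and $V\dashv G$ (unit $\alpha$, co-unit $\gamma$), where $V$ denotes both vertical functors. Write $\top=UF$, $\mu=U\varepsilon F$, $\bot=VG$ and $\Delta=V\alpha G$. Assume that $U$ is monadic and $V$ comonadic, meaning that the comparison functors to $\top$-algebras and to $\bot$-coalgebras are equivalences. As in \cite{higher} \S 3.2, assume also that $U$ and $V$ commute with the other data:
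\begin{gather*}
UV=VU,\qquad VF=FV,\qquad UG=GU,\\
V\eta=\eta V,\qquad V\varepsilon=\varepsilon V,\qquad U\alpha=\alpha U,\qquad U\gamma=\gamma U.
\end{gather*}

\begin{definition}
For $Y\in\cB$, let $\lambda_Y:\top\bot Y\to\bot\top Y$ be the image under $V$ of the map $\top GY\to G\top Y$ adjoint to $\top\gamma_Y$. A \emph{bialgebra} is an object $Y\in\cB$ with a $\top$-algebra structure $\theta$ and a $\bot$-coalgebra structure $\beta$, such that
\begin{equation}\label{bialg}
\beta\circ\theta=\bot\theta\circ\lambda\circ\top\beta .
\end{equation}
Bialgebras form a simplicial category $\cB^{\top}_{\bot}$, whose morphisms in level $m$ are the morphisms of $\cB_m$ respecting both structures.
\end{definition}

\begin{lemma}\label{dist}
The transformation $\lambda$ satisfies
\begin{equation}\label{law}
\begin{aligned}
\gamma\top\circ\lambda&=\top\gamma, &\qquad \Delta\top\circ\lambda&=\bot\lambda\circ\lambda\bot\circ\top\Delta,\\
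\lambda\circ\eta\bot&=\bot\eta, & \lambda\circ\mu\bot&=\bot\mu\circ\lambda\top\circ\top\lambda,
\end{aligned}
\end{equation}
and $K(D):=(UVD,VU\varepsilon_D,V\alpha_{UD})$ defines an equivalence $K:\cD\to\cB^{\top}_{\bot}$.
\end{lemma}
\begin{proof}
The first identity is the definition of $\lambda$. For $X\in\cE$, write $\beta_X=V\alpha_X$. We prove the other three identities together with
\begin{equation}\label{lift}
\beta_{\top X}=\lambda\circ\top\beta_X .
\end{equation}
In each case, both sides are images under $V$ of parallel maps into an object of the form $GZ$. By adjunction, it suffices to compare their composites with $\gamma_Z$. By the first identity and naturality, both composites are $\lambda$, $\eta\circ\gamma$, $\mu\circ\top^2\gamma$ and $\id$ in the four respective cases.

Now $X\mapsto(VX,\beta_X)$ is an equivalence from $\cE$ to $\bot$-coalgebras. By \eqref{lift}, $V$ therefore identifies maps $\top X\to X$ with maps $\theta:\top VX\to VX$ satisfying \eqref{bialg}. Since $V$ is faithful in each level and commutes with $\top$, $\eta$ and $\mu$, the equations defining algebras and their morphisms can be checked after applying $V$. Thus the category of $\top$-algebras in $\cE$ is equivalent to $\cB^{\top}_{\bot}$, and monadicity of $U$ completes the proof.
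\end{proof}

\begin{definition}
Let $\lambda^{p,q}:\top^p\bot^q\to\bot^q\top^p$ be the composite of $pq$ copies of $\lambda$ which moves every $\top$ past every $\bot$; by naturality, the order is immaterial. For $Y\in\cB$, set $P^n(Y):=\HHom_{\cB}(\top^nY,\bot^nY)$. For $e\in P^p(Y)$ and $f\in P^q(Y)$ in the same simplicial level, define
\begin{align*}
\pd^ie&=\bot^{p-i}\Delta\bot^{i-1}\circ e\circ\top^{i-1}\mu\top^{p-i},\\
\sigma^ie&=\bot^{p-i-1}\gamma\bot^{i}\circ e\circ\top^{i}\eta\top^{p-i-1},\\
e*f&=\bot^qe\circ\lambda^{p,q}\circ\top^pf .
\end{align*}
\end{definition}

\begin{lemma}\label{ops}
These operations are simplicial, and satisfy the identities of Definition \ref{sdc}, with unit $\id_Y$.
\end{lemma}
\begin{proof}
They are simplicial because $\top$, $\bot$ and the transformations involved are so. The cosimplicial identities are the monad axioms on the source and the comonad axioms on the target, together with naturality. For $g\in P^s(Y)$, we have
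\[
(e*f)*g=\bot^{s+q}e\circ\bot^s\lambda^{p,q}\circ(\bot^s\top^pf\circ\lambda^{p,s})\circ\top^p\lambda^{q,s}\circ\top^{p+q}g.
\]
The bracketed term equals $\lambda^{p,s}\circ\top^p\bot^sf$ by naturality, and substituting this gives $e*(f*g)$.

Each $\pd^i$ or $\sigma^i$ has the form $e\mapsto b\circ e\circ a$, where $a$ applies $\mu$ or $\eta$ in one position, and $b$ applies $\Delta$ or $\gamma$ in one position. By \eqref{law} and naturality, such maps can be moved past the transformations $\lambda^{p,q}$. Hence
\[
(b\circ e\circ a)*f=\bot^qb\circ(e*f)\circ a\top^q,\qquad
e*(b\circ f\circ a)=b\bot^p\circ(e*f)\circ\top^pa,
\]
and these are the four remaining identities.
\end{proof}

\begin{lemma}\label{dict}
The map $(\theta,\beta)\mapsto\omega=\beta\circ\theta$ is a bijection from bialgebra structures on $Y$ to vertices of $P^1(Y)$ satisfying \eqref{mc}. A simplex $g$ of $P^0(Y)$ is a bialgebra morphism $(Y,\omega')\to(Y,\omega)$ if and only if $g*\omega'=\omega*g$.
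\end{lemma}
\begin{proof}
The equations \eqref{mc} say that $\gamma\circ\omega\circ\eta=\id$ and
\begin{equation}\label{mc2}
\Delta\circ\omega\circ\mu=\bot\omega\circ\lambda\circ\top\omega .
\end{equation}
For a bialgebra, $\omega=\beta\circ\theta$ determines $\theta=\gamma\circ\omega$ and $\beta=\omega\circ\eta$. It satisfies the first equation, and both sides of \eqref{mc2} equal $\bot\beta\circ\beta\circ\theta\circ\top\theta$.

Conversely, given a solution $\omega$, put $\theta=\gamma\circ\omega$ and $\beta=\omega\circ\eta$, so that $\theta\circ\eta=\gamma\circ\beta=\id$. Compose \eqref{mc2} with $\eta_{\top Y}$ on the right; or with $\gamma_{\bot Y}$ on the left; or with both $\bot\gamma$ and $\top\eta$. By \eqref{law}, the results are
\[
\Delta\circ\omega=\bot\beta\circ\omega,\qquad
\omega\circ\mu=\omega\circ\top\theta,\qquad
\omega=\bot\theta\circ\lambda\circ\top\beta .
\]
Composing the first with $\eta$ shows that $\beta$ is coassociative, and composing the second with $\gamma$ shows that $\theta$ is associative. Composing the first with $\gamma_{\bot Y}$ gives $\omega=\beta\circ\theta$, so the third is \eqref{bialg}.

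Finally, $g*\omega'=\omega*g$ says that $\bot g\circ\omega'=\omega\circ\top g$. Composing with $\gamma$ or with $\eta$ gives $g\circ\theta'=\theta\circ\top g$ and $\bot g\circ\beta'=\beta\circ g$. Conversely, these two equations make both sides equal to $\beta\circ g\circ\theta'$.
\end{proof}

\subsection{The construction}

Now let the square \eqref{square}, with its adjunctions, depend functorially on $A\in\C_{\Lambda}$, and denote base change by a subscript. In \cite{higher}, all four functors are assumed homogeneous, in the sense that they take fibre products along small extensions to $2$-fibre products. We only use the consequence that the functors of morphisms in each $\cB_m$ are homogeneous.

Fix $D\in\cD(k)$, an object $B\in\cB(\Lambda)$ (so a compatible family of objects $B_A\in\cB(A)$), and an isomorphism $\iota:B_k\to UVD$.

\begin{definition}
The simplicial category $\cD_{D,\id}(A)$ of deformations of $D$ has as objects the pairs $(D',\phi)$, with $D'\in\cD(A)$ and $\phi:D'_k\to D$ an isomorphism. Morphisms $(D',\phi)\to(D'',\phi')$ are the simplices $f$ of $\HHom(D',D'')$ with $\phi'\circ f_k=\phi$.

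Say that $(D',\phi)$ \emph{lies over $B$} if $\iota^{-1}\circ UV\phi$ lifts to an isomorphism $UVD'\to B_A$. Such objects span a full subcategory $\cD^B_{D,\id}(A)$, functorially in $A$. The condition discussed in the introduction is:
\begin{enumerate}
\item[(T)] every deformation of $D$ lies over $B$.
\end{enumerate}
\end{definition}

Write $\varepsilon^n_D:(FU)^nD\to D$ and $\alpha^n_D:D\to(GV)^nD$ for the iterated co-unit and unit.

\begin{theorem}\label{main}
There is a natural pre-DDC $E$ with
\[
E^n(A)=\HHom_{\cB(A)}(\top^nB_A,\bot^nB_A)_{UV(\alpha^n_D\circ\varepsilon^n_D)},
\]
where the subscript denotes the simplices whose reduction to $k$ corresponds under $\iota$ to the given map.

Suppose that $E$ is levelwise smooth and satisfies \textup{(Q2)}, or merely that each $E^0_m$ is smooth and $\HH^1(E)$ is constant. Then $\cD^B_{D,\id}$ takes values in simplicial groupoids, and the functors
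\[
\bar W\cD^B_{D,\id},\ \pi^0\Def(E):\C_{\Lambda}\to\bS
\]
are canonically weakly equivalent. In particular, $\bar W\cD_{D,\id}\simeq\pi^0\Def(E)$ under \textup{(T)}.
\end{theorem}
\begin{proof}
Use $\iota$ to transfer the bialgebra structure $(\theta,\beta)$ of $KD$ to $B_k$, and set $\bar\omega=\beta\circ\theta$. Then $UV(\alpha^n_D\circ\varepsilon^n_D)$ corresponds to
\[
e_n=(\bot^{n-1}\beta\circ\dots\circ\bot\beta\circ\beta)\circ(\theta\circ\top\theta\circ\dots\circ\top^{n-1}\theta).
\]
We have $e_0=1$ and $e_1=\bar\omega$, while associativity and coassociativity give $e_{n+1}=\pd^1e_n$ for $n\ge1$. Since $\bar\omega$ satisfies \eqref{mc}, it follows that $e_n=\bar\omega^{*n}$, and that these elements are closed under all the operations. By Lemma \ref{ops}, the fibres $E^n(A)\subset P^n(B_A)$ over them inherit the operations. They are homogeneous in $A$, so $E$ is a pre-DDC.

Define $\cM(A)$ in the same way as $\cD^B_{D,\id}(A)$, but with $\cB^{\top}_{\bot}$ and $KD$ in place of $\cD$ and $D$. There are functors
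\[
\cD^B_{D,\id}(A)\xrightarrow{\ K\ }\cM(A)\longleftarrow\cG_E(A),
\]
natural in $A$, the second sending $\omega$ to $((B_A,\omega),\iota)$. The first is an equivalence by Lemma \ref{dist}, applied over $A$ and over $k$. The second is fully faithful in each level by Lemma \ref{dict}. It is essentially surjective by the same lemma, since the structure of a bialgebra lying over $B$ can be transferred to $B_A$. As $\cG_E(A)$ is a simplicial groupoid, so are the other two categories. By (W3) and Proposition \ref{key}, the natural maps
\[
\bar W\cD^B_{D,\id}\longrightarrow\bar W\cM\longleftarrow\bar W\cG_E\longrightarrow\pi^0\Def(E)
\]
are all weak equivalences.
\end{proof}

\section{Examples}\label{egsn}

We finish with two examples explaining the r\^ole of (T).

\begin{example}
Suppose that $\cB$ has uniformly trivial deformation theory (\cite{higher} Definition 3.12). This is the standing assumption in the non-simplicial theory (see \cite{ddt2} \S 3.1), and it is also the setting for the chain complexes, simplicial algebras and stacks of \cite{higher}. It includes the requirement that $\Hom_{\cB_0}(Y,Y')$ be a smooth homogeneous functor on $\C_A$, for all $Y,Y'\in\cB(A)$.

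That requirement alone implies (T). Given a deformation $(D',\phi)$, smoothness lifts both $\iota^{-1}\circ UV\phi$ and its inverse to maps between $UVD'$ and $B_A$. The two composites reduce to identities, so they are invertible by Lemma \ref{group}, applied over $A$ to the functors of endomorphisms reducing to the identity. The lifts are therefore isomorphisms.
\end{example}

\begin{example}
Take $\Lambda=k$. Let all four categories in \eqref{square} be the discrete category on the underlying set of $A$, with all functors the identity, and take $D=B=0$. These functors are homogeneous. Every $E^n_m(A)$ is a point, so $E$ is levelwise smooth and satisfies (Q2), and $\pi^0\Def(E)(A)$ is a point. However, $\bar W\cD_{D,\id}(A)$ is the discrete set $\m_A$. Thus (T) cannot be omitted from the last sentence of Theorem \ref{main}.
\end{example}

\end{document}
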